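\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the sharp lifespan estimates for a\\
semilinear heat equation with zero-mass initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T_\eps$ be the lifespan of the solution of
$$
u_t-\Delta u=|u|^p\quad\text{in }(0,T)\times\R^n,
\qquad u(0)=\eps u_0,
$$
where $1<p\le 1+2/n$ and $u_0$ has zero mass and nonzero first moment.
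Torebek recently found the order of $T_\eps$ as $\eps\to0$. There are four
regimes, and his proof treats each of them separately, both from above and from
below. We show that all eight estimates follow from the single relation
$$
\left(\int_0^{T_\eps}(1+t)^{-\frac{p(n+1)-n}{2}}\,dt\right)^{p-1}
\int_0^{T_\eps}(1+t)^{-\frac{n(p-1)}{2}}\,dt
\asymp\eps^{-p(p-1)},
$$
and we prove this relation without distinguishing any cases in $p$. For the
upper bound we pair the solution with a Gaussian whose center drifts in the
direction of the first moment. The lower bound is one application of Gronwall's
inequality. No cutoff function, bootstrap or separate critical argument is
needed.
\end{abstract}

\noindent\textbf{Keywords.}
Semilinear heat equation; lifespan; zero mass; Fujita exponent; Gronwall's
inequality.

\medskip
\noindent\textbf{MSC 2020.}
35K58, 35B44, 35B33.

\tableofcontents

\section{Introduction and main results}

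\subsection{Historical background}

This note concerns the problem
\begin{equation}
\begin{cases}
u_t-\Delta u=|u|^p, & (t,x)\in(0,T)\times\R^n,\\
u(0,x)=\eps u_0(x), & x\in\R^n,
\end{cases}
\label{eq:problem}
\end{equation}
with $n\ge1$, $0<\eps\le1$ and $1<p\le p_F:=1+2/n$. In this range of $p$,
nontrivial nonnegative solutions blow up, by the work of Fujita \cite{Fujita},
Hayakawa \cite{Hayakawa} and Sugitani \cite{Sugitani}. Their lifespan was
determined by Lee and Ni \cite{LeeNi}. Pinsky \cite{Pinsky} proved blow-up
results for sign-changing data of mean zero.

Torebek \cite{Torebek} obtained the sharp lifespan for data such that
\begin{equation}
u_0\in L^1(\R^n)\cap L^\infty(\R^n),\qquad |x|u_0\in L^1(\R^n),\qquad
\int_{\R^n}u_0\,dx=0,
\label{eq:data}
\end{equation}
and
\begin{equation}
m:=\int_{\R^n}x\,u_0(x)\,dx\ne0.
\label{eq:moment}
\end{equation}
The answer changes form at $p_m:=1+1/(n+1)$ and again at $p_F$. For $n=1$, the
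same four scales had been found for the damped wave equation by Fujiwara and
Georgiev \cite{FujiwaraGeorgiev}.

The proof in \cite{Torebek}, the only one we know of, goes regime by regime.
The three subcritical upper bounds use a backward Gaussian together with three
different positivity properties of the linear flow. The critical upper bound
requires a restart at a positive time, a weighted $L^1$ estimate, and a version
of the cutoff method of Ikeda and Sobajima \cite{IkedaSobajima}. The lower
bounds use a bootstrap for the supremum norm inside a second bootstrap for the
mass, and the latter is closed four times. Our purpose is to replace all of this
by one short argument in each direction.

\subsection{Main results and notation}

We write $G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ and $e^{t\Delta}f=G(t)*f$.
Positive constants $c,C$ depend only on $n,p,u_0$ and may change from line to
line, and $X\asymp Y$ means $cY\le X\le CY$.

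The only facts about \eqref{eq:problem} that we quote are those of the standard
local theory for bounded data (see \cite{QuittnerSouplet}). There is a unique
maximal mild solution
\begin{equation}
u=\eps v+w,\qquad
v(t):=e^{t\Delta}u_0,\qquad
w(t):=\int_0^te^{(t-s)\Delta}|u(s)|^p\,ds\ge0,
\label{eq:mild}
\end{equation}
on an interval $[0,T_\eps)$. It is bounded on $[0,T]\times\R^n$ for each
$T<T_\eps$ and continuous for $t>0$, and $w\in C([0,T_\eps);L^\infty)$. If
$T_\eps<\infty$, then $u$ is unbounded on $(0,T_\eps)\times\R^n$.

The result to be proved is the following.

\begin{theorem}[Sharp lifespan; Torebek {\cite[Theorem 1.1]{Torebek}}]
\label{thm:main}
Let \eqref{eq:data} and \eqref{eq:moment} hold and let $1<p\le p_F$. There is
$\eps_0=\eps_0(n,p,u_0)>0$ such that, for $0<\eps<\eps_0$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item in the subcritical range,
\[
T_\eps\asymp
\begin{cases}
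\eps^{-\frac{2(p-1)}{2-(n+1)(p-1)}}, & 1<p<p_m,\\[2mm]
\eps^{-\frac2{n+1}}\bigl(\log\frac1\eps\bigr)^{-\frac2{n+2}}, & p=p_m,\\[2mm]
\eps^{-\frac{2p(p-1)}{2-n(p-1)}}, & p_m<p<p_F;
\end{cases}
\]
\item at $p=p_F$,
\[
\exp\bigl(c\eps^{-p(p-1)}\bigr)\le T_\eps\le\exp\bigl(C\eps^{-p(p-1)}\bigr).
\]
\end{enumerate}
\end{theorem}

We deduce it from a statement in which the regimes do not appear. Put
\[
b:=\frac{n(p-1)}2\in(0,1],\qquad a:=b+\frac p2=\frac{1+(n+1)(p-1)}2,
\]
and
\[
A(t):=\int_0^t(1+s)^{-a}\,ds,\qquad
B(t):=\int_0^t(1+s)^{-b}\,ds,\qquad
\Lambda(t):=A(t)^{p-1}B(t).
\]
Since $b\le1$, the functions $B$ and $\Lambda$ increase from $0$ to $\infty$. We
set $B(\infty)=\Lambda(\infty)=\infty$.

\begin{theorem}[One law for all regimes]
\label{thm:law}
Under the hypotheses of Theorem \ref{thm:main}, for every $0<\eps\le1$,
\begin{equation}
c\,\eps^{-p(p-1)}\le\Lambda(T_\eps)\le C\,\eps^{-p(p-1)}.
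\label{eq:law}
\end{equation}
In particular $T_\eps$ is finite.
\end{theorem}

\begin{remark}[Interpretation of the law]
For localized positive data of small mass $M$, the Lee--Ni estimates can be
written as $M^{p-1}B(T)\asymp1$, where $T$ is the lifespan. Relation
\eqref{eq:law} is the same rule with $M=\eps^pA(T)$, which is the order of the
mass produced by the source $|\eps v|^p$ up to time $T$.
\end{remark}

\begin{remark}[Origin of the methods]
Pairing $u(t)$ with the heat kernel at the same time $t$ is Sugitani's device
\cite{Sugitani} for positive solutions; see also Hisa and Ishige
\cite{HisaIshige}. For sign-changing data of positive mass, Majdoub and Torebek
\cite{MajdoubTorebek} obtain subcritical and critical upper bounds from one
integral inequality for the mass on expanding balls. Working on the side where
the dipole is positive is an idea found in \cite{FujiwaraGeorgiev,Torebek}. Our
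step is to move the center of Sugitani's Gaussian to that side. The cost is a
constant factor, by the Gaussian case of the parabolic Harnack inequality
\cite{LiYau}, which we check directly.

The lower bound adapts Weissler's idea \cite{Weissler} of dominating a solution
by a scalar multiple of a linear flow; see also Robinson and Sier\.z\k{e}ga
\cite{RobinsonSierzega}, and Fino and Majdoub \cite[Theorem 1.5]{FinoMajdoub}
for forced equations. Domination by $e^{t\Delta}|u_0|$ would lose the
cancellation in \eqref{eq:data}. We therefore apply the idea to $w$, and regard
$|\eps v|^p$ as a forcing term.

The facts about $v$ that we need are classical \cite{DuoZuazua} and are also used
in \cite{Torebek}. Their short proofs are included.
\end{remark}

\section{Proof of the upper lifespan estimate}
\label{sec:upper}

\subsection{A drifting Gaussian inequality}

For a unit vector $\omega\in\R^n$, define
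\[
\Phi(t,x):=\exp\left(-\frac{|x-\sqrt t\,\omega|^2}{4t}\right),\qquad
N(t):=\int_0^t\!\int_{\R^n}|u(s,x)|^p\,\Phi(s,x)\,dx\,ds,
\]
and
\[
\ell(t):=(4\pi t)^{n/2}\,v(2t,\sqrt t\,\omega).
\]
The function $N$ is nonnegative, nondecreasing and of class $C^1$ on
$(0,T_\eps)$.

\begin{lemma}[Drifting Gaussian inequality]
\label{lem:gauss}
With $\kappa:=2^{-n/2}e^{-1/4}$,
\begin{equation}
N'(t)\ge(4\pi t)^{-b}\,\bigl[\eps\ell(t)+\kappa N(t)\bigr]_+^p,
\qquad 0<t<T_\eps.
\label{eq:gauss}
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
F(t):=\int_{\R^n}u(t,x)\Phi(t,x)\,dx
=(4\pi t)^{n/2}\bigl(e^{t\Delta}u(t)\bigr)(\sqrt t\,\omega).
\]
Since $\int\Phi(t,x)\,dx=(4\pi t)^{n/2}$, H\"older's inequality gives
$N'(t)\ge(4\pi t)^{-b}|F(t)|^p$. It remains to show that
$F\ge\eps\ell+\kappa N$. Applying $e^{t\Delta}$ to \eqref{eq:mild}, we get
\[
F(t)=\eps\ell(t)+\int_0^t\!\int_{\R^n}
\left(\frac t{2t-s}\right)^{n/2}
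\exp\left(-\frac{|x-\sqrt t\,\omega|^2}{4(2t-s)}\right)|u(s,x)|^p\,dx\,ds.
\]
For $0<s<t$ we have $t/(2t-s)\ge1/2$. Also, by the triangle and Cauchy--Schwarz
inequalities,
\[
\frac{|x-\sqrt t\,\omega|^2}{2t-s}
\le\frac{\bigl(|x-\sqrt s\,\omega|+(\sqrt t-\sqrt s)\bigr)^2}{s+(t-s)}
\le\frac{|x-\sqrt s\,\omega|^2}{s}+\frac{(\sqrt t-\sqrt s)^2}{t-s},
\]
and the last fraction is at most $1$. So the kernel multiplying $|u(s,x)|^p$ is
at least $\kappa\,\Phi(s,x)$, and the double integral is at least $\kappa N(t)$.
\end{proof}

\subsection{The linear flow in the direction of the first moment}

As $u_0$ has mass zero, we may replace $G(t,x-y)$ by $G(t,x-y)-G(t,x)$ in the
convolution that defines $v$. This gives
\begin{equation}
v(t,x)=-\int_{\R^n}\int_0^1y\cdot\nabla G(t,x-\theta y)\,u_0(y)\,d\theta\,dy.
\label{eq:taylor}
\end{equation}

\begin{lemma}[Positivity of the linear term]
\label{lem:dipole}
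Let $\omega=m/|m|$. There is $t_0=t_0(n,u_0)>0$ such that
$\ell(t)\ge c\,t^{-1/2}$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:taylor} and the scaling of $G$,
\[
t^{\frac{n+1}2}v(2t,\sqrt t\,\omega)
=-\int_{\R^n}\int_0^1y\cdot
\nabla G\Bigl(2,\omega-\frac{\theta y}{\sqrt t}\Bigr)u_0(y)\,d\theta\,dy.
\]
The integrand is bounded by $C|y||u_0(y)|$. As $t\to\infty$, the right side
therefore tends to $-m\cdot\nabla G(2,\omega)=\frac14|m|\,G(2,\omega)>0$.
\end{proof}

\subsection{Upper half of Theorem \ref{thm:law}}

Take $\omega=m/|m|$. For $t_0\le t<T_\eps$, both terms in the bracket in
\eqref{eq:gauss} are nonnegative. Keeping one of them at a time, and recalling
that $a=b+p/2$, we obtain
\begin{equation}
N'\ge c\,\eps^pA'
\qquad\text{and}\qquad
N'\ge c\,B'N^p
\qquad\text{on }[t_0,T_\eps).
\label{eq:two}
\end{equation}
We use the first inequality up to an intermediate time $\sigma$, and the second
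one afterwards.

Let $0<T<T_\eps$, and define $\sigma\in(0,T)$ by $B(\sigma)=\frac12B(T)$. The
quotient $A'(t)/B'(t)=(1+t)^{-p/2}$ is decreasing, so
\[
A(T)-A(\sigma)\le(1+\sigma)^{-p/2}\bigl(B(T)-B(\sigma)\bigr)
=(1+\sigma)^{-p/2}B(\sigma)\le A(\sigma).
\]
Hence $\Lambda(T)\le2^p\Lambda(\sigma)$. We claim that
$\Lambda(\sigma)\le C\eps^{-p(p-1)}$.

If $\sigma\le2t_0$, this is clear because $\eps\le1$. If $\sigma>2t_0$, then
$A(t_0)/A(\sigma)\le A(t_0)/A(2t_0)<1$. Integrating the first inequality in
\eqref{eq:two} over $[t_0,\sigma]$ thus gives
\[
N(\sigma)\ge c\,\eps^p\bigl(A(\sigma)-A(t_0)\bigr)\ge c\,\eps^pA(\sigma)>0.
\]
Dividing the second by $N^p$ and integrating over $[\sigma,T]$ gives
\[
N(\sigma)^{1-p}\ge N(\sigma)^{1-p}-N(T)^{1-p}
\ge c\bigl(B(T)-B(\sigma)\bigr)=c\,B(\sigma).
\]
Together these say that $(\eps^pA(\sigma))^{p-1}B(\sigma)\le C$, which is the
claim.

Thus $\Lambda(T)\le C\eps^{-p(p-1)}$ for every $T<T_\eps$. Letting
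$T\uparrow T_\eps$ shows that $T_\eps<\infty$ and proves the upper bound in
\eqref{eq:law}. \qed

\section{Proof of the lower lifespan estimate}
\label{sec:lower}

Condition \eqref{eq:moment} is not used in this section.

\subsection{A cancellation estimate for the first iterate}

\begin{lemma}[Size of the first iterate]
\label{lem:iterate}
The function $h(t):=\int_0^te^{(t-s)\Delta}|v(s)|^p\,ds$ satisfies
\[
\|h(t)\|_\infty\le C(1+t)^{-n/2}A(t),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
For $q\in\{1,\infty\}$ we have $\|v(s)\|_q\le\|u_0\|_q$, and \eqref{eq:taylor}
gives $\|v(s)\|_q\le\||x|u_0\|_1\|\nabla G(s)\|_q$. Using the first bound for
$s\le1$ and the second for $s\ge1$, we find
\begin{equation}
\|v(s)\|_1\le C(1+s)^{-1/2},\qquad
\|v(s)\|_\infty\le C(1+s)^{-(n+1)/2}.
\label{eq:decay}
\end{equation}
Therefore $\||v(s)|^p\|_1\le C(1+s)^{-a}$ and
$\||v(s)|^p\|_\infty\le C(1+s)^{-a-n/2}$. By the $L^1\to L^\infty$ and
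$L^\infty\to L^\infty$ bounds for the heat semigroup,
\[
\bigl\|e^{(t-s)\Delta}|v(s)|^p\bigr\|_\infty
\le C(1+s)^{-a}\min\bigl\{(t-s)^{-n/2},(1+s)^{-n/2}\bigr\}.
\]
One of $t-s$ and $1+s$ is at least $(1+t)/2$, so the minimum is at most
$C(1+t)^{-n/2}$. Integration in $s$ finishes the proof.
\end{proof}

\subsection{Lower half of Theorem \ref{thm:law}}

Set $E(t):=2^p\int_0^t\|w(s)\|_\infty^{p-1}\,ds$. Since $u=\eps v+w$ and
$w\ge0$,
\begin{equation}
|u(s)|^p\le2^p\eps^p|v(s)|^p+E'(s)\,w(s).
\label{eq:split}
\end{equation}
Fix $0<t<T_\eps$ and $x\in\R^n$. For $0\le\tau\le t$, let
\[
g(\tau):=\bigl(e^{(t-\tau)\Delta}w(\tau)\bigr)(x)
=\int_0^\tau\bigl(e^{(t-s)\Delta}|u(s)|^p\bigr)(x)\,ds.
\]
Inserting \eqref{eq:split} in the last integral yields
\[
g(\tau)\le2^p\eps^ph(t,x)+\int_0^\tau E'(s)g(s)\,ds.
\]
By Gronwall's inequality, $w(t,x)=g(t)\le2^p\eps^ph(t,x)e^{E(t)}$. In view of
Lemma \ref{lem:iterate},
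\begin{equation}
\|w(t)\|_\infty\le C\eps^p(1+t)^{-n/2}A(t)\,e^{E(t)},\qquad 0<t<T_\eps.
\label{eq:w}
\end{equation}
Raised to the power $p-1$, this reads
\[
E'(t)\,e^{-(p-1)E(t)}\le C\eps^{p(p-1)}A(t)^{p-1}B'(t).
\]
We integrate over $[0,T]$ and use that $A$ is increasing:
\begin{equation}
1-e^{-(p-1)E(T)}\le C\eps^{p(p-1)}\Lambda(T),\qquad 0<T<T_\eps.
\label{eq:E}
\end{equation}

If $T_\eps=\infty$, the lower bound is trivial. If $T_\eps<\infty$, then
$E(T)\to\infty$ as $T\uparrow T_\eps$. Indeed, otherwise \eqref{eq:w} would make
$w$, and hence $u$, bounded on $(0,T_\eps)\times\R^n$. Letting $T\uparrow T_\eps$
in \eqref{eq:E} now gives $1\le C\eps^{p(p-1)}\Lambda(T_\eps)$. This completes
the proof of Theorem \ref{thm:law}. \qed

\section{Subcritical and critical regimes: proof of Theorem \ref{thm:main}}

By \eqref{eq:law}, $T_\eps\to\infty$ as $\eps\to0$. It is therefore enough to
evaluate $\Lambda(T)$ for large $T$ and to solve
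$\Lambda(T_\eps)\asymp\eps^{-p(p-1)}$. Note that $a-1$ has the sign of $p-p_m$,
and that $b=1$ exactly when $p=p_F$.

\paragraph{The range $1<p<p_m$.}
Here $A(T)\asymp T^{1-a}$ and $B(T)\asymp T^{1-b}=T^{1-a+p/2}$, so
$\Lambda(T)\asymp T^{p(3/2-a)}$. Thus $T_\eps^{3-2a}\asymp\eps^{-2(p-1)}$, where
$3-2a=2-(n+1)(p-1)$.

\paragraph{The exponent $p=p_m$.}
Here $A(T)\asymp\log T$ and $B(T)\asymp T^{p/2}$. Raising \eqref{eq:law} to the
power $2/p$ and inserting $p=(n+2)/(n+1)$, we get
\[
T_\eps\,(\log T_\eps)^{\frac2{n+2}}\asymp\eps^{-\frac2{n+1}}.
\]
Taking logarithms shows that $\log T_\eps\asymp\log(1/\eps)$ for small $\eps$,
and the stated estimate follows.

\paragraph{The range $p_m<p<p_F$.}
Here $A(T)\asymp1$ and $B(T)\asymp T^{1-b}$. Thus
$T_\eps^{2-2b}\asymp\eps^{-2p(p-1)}$, where $2-2b=2-n(p-1)$.

\paragraph{The exponent $p=p_F$.}
Here $A(T)\asymp1$ and $B(T)\asymp\log T$. Thus
$\log T_\eps\asymp\eps^{-p(p-1)}$, which is (ii). \qed

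\section{Conclusion and further remarks}

The exponents $p_m$ and $p_F$ are the values of $p$ at which the integrals $A$
and $B$ become logarithmic. Once these integrals are left unevaluated, the
analysis of the equation is the same throughout $1<p\le p_F$.

We end with a supplement, which was not needed above. It is remarked in
\cite{Torebek} that \eqref{eq:moment} can be dropped when $p>p_m$, and the case
of further vanishing moments is raised there as a question. Our two arguments
cover both situations. The outcome agrees with what Fujiwara and Georgiev
\cite{FujiwaraGeorgiev} found for the one-dimensional damped wave equation.

\begin{proposition}[Lifespan without the condition $m\ne0$]
\label{prop:supplement}
Let $1<p\le p_F$ and let $u_0\ne0$ satisfy \eqref{eq:data}. Suppose that either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $p>p_m$, or
\item $m=0$ and $|x|^2u_0\in L^1(\R^n)$.
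\end{enumerate}
Then $B(T_\eps)\asymp\eps^{-p(p-1)}$ for $0<\eps\le1$. For small $\eps$, the
lifespan is therefore given by the third line of Theorem
\ref{thm:main}\textup{(i)} if $p<p_F$, and by Theorem
\ref{thm:main}\textup{(ii)} if $p=p_F$.
\end{proposition}

\begin{proof}
Let $k=1$ in case (1) and $k=2$ in case (2). In both cases $a_k:=b+kp/2>1$ and
\[
\|v(s)\|_1\le C(1+s)^{-k/2},\qquad\|v(s)\|_\infty\le C(1+s)^{-(n+k)/2}.
\]
For $k=1$ this is \eqref{eq:decay}. For $k=2$, the second-order Taylor formula
in place of \eqref{eq:taylor} gives
$\|v(s)\|_q\le C\||x|^2u_0\|_1\|\nabla^2G(s)\|_q$, and we conclude in the same
way. Section \ref{sec:lower} now applies with $a_k$ in place of $a$. The
corresponding function $A$ is bounded, so $B(T_\eps)\ge c\eps^{-p(p-1)}$.

For the upper bound, let $\omega$ be any unit vector and put
$\sigma:=K\eps^{-2(p-1)/k}$, with a constant $K\ge1$ fixed below. Since
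$-b<kp/2-1$, we have
\[
B(\sigma)\le C\sigma^{kp/2}=CK^{kp/2}\eps^{-p(p-1)}.
\]
We may therefore assume $T_\eps>\sigma$. From $u\ge\eps v$ we get
\[
N(t)\ge\eps^p\int_0^1\!\int_{\R^n}(v_+)^p\,\Phi\,dx\,ds=c\,\eps^p,
\qquad 1\le t<T_\eps.
\]
The constant is positive, because $(u_0)_+\ne0$ and $v(s)\to u_0$ in $L^1$ as
$s\to0$. For $\sigma\le t<T_\eps$ we also have
$\eps|\ell(t)|\le C\eps t^{-k/2}\le CK^{-k/2}\eps^p$. We fix $K$, independently
of $\eps$, so large that this is at most $\kappa N(t)/2$. Lemma \ref{lem:gauss}
then gives $N'\ge cB'N^p$ on $[\sigma,T_\eps)$. Integrating as in Section
\ref{sec:upper}, we obtain
\[
B(T_\eps)\le B(\sigma)+CN(\sigma)^{1-p}\le C\eps^{-p(p-1)}.\qedhere
\]
\end{proof}

In particular, for data with $|x|^2u_0\in L^1$ whose mass and first moment both
vanish, the vanishing of further moments does not change the lifespan scale.

\begin{thebibliography}{99}

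\bibitem{DuoZuazua}
J.~Duoandikoetxea and E.~Zuazua,
Moments, masses de Dirac et d\'ecomposition de fonctions,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 315 (1992), 693--698.

\bibitem{FinoMajdoub}
A.~Z.~Fino and M.~Majdoub,
The Fujita equation with time-integrable forcing: effective mass, mass
annihilation and sharp lifespan, arXiv:2611.24224 (2026).

\bibitem{Fujita}
H.~Fujita,
On the blowing up of solutions of the Cauchy problem for
$u_t=\Delta u+u^{1+\alpha}$,
\emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.

\bibitem{FujiwaraGeorgiev}
K.~Fujiwara and V.~Georgiev,
Lifespan estimates for 1d damped wave equation with zero moment initial data,
arXiv:2308.11113 (2023).

\bibitem{Hayakawa}
K.~Hayakawa,
On nonexistence of global solutions of some semilinear parabolic differential
equations, \emph{Proc. Japan Acad.} 49 (1973), 503--505.

\bibitem{HisaIshige}
K.~Hisa and K.~Ishige,
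Existence of solutions for a fractional semilinear parabolic equation with
singular initial data, \emph{Nonlinear Anal.} 175 (2018), 108--132.

\bibitem{IkedaSobajima}
M.~Ikeda and M.~Sobajima,
Upper bound for lifespan of solutions to certain semilinear parabolic,
dispersive and hyperbolic equations via a unified test function method,
arXiv:1710.06780 (2017).

\bibitem{LeeNi}
T.-Y.~Lee and W.-M.~Ni,
Global existence, large time behavior and life span of solutions of a semilinear
parabolic Cauchy problem, \emph{Trans. Amer. Math. Soc.} 333 (1992), 365--378.

\bibitem{LiYau}
P.~Li and S.-T.~Yau,
On the parabolic kernel of the Schr\"odinger operator,
\emph{Acta Math.} 156 (1986), 153--201.

\bibitem{MajdoubTorebek}
M.~Majdoub and B.~T.~Torebek,
Lifespan estimates and blow-up rates for fractional Hardy--H\'enon equations,
arXiv:2606.26555 (2026), the version bearing this title.

\bibitem{Pinsky}
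R.~G.~Pinsky,
Global existence/nonexistence of sign-changing solutions to
$u_t=\Delta u+|u|^p$ in $\R^d$,
\emph{Bull. London Math. Soc.} 37 (2005), 417--426.

\bibitem{QuittnerSouplet}
P.~Quittner and Ph.~Souplet,
\emph{Superlinear Parabolic Problems: Blow-up, Global Existence and Steady
States}, Birkh\"auser, Basel, 2007.

\bibitem{RobinsonSierzega}
J.~C.~Robinson and M.~Sier\.z\k{e}ga,
Supersolutions for a class of semilinear heat equations,
\emph{Rev. Mat. Complut.} 26 (2013), 341--360.

\bibitem{Sugitani}
S.~Sugitani,
On nonexistence of global solutions for some nonlinear integral equations,
\emph{Osaka J. Math.} 12 (1975), 45--51.

\bibitem{Torebek}
B.~Torebek,
New sharp lifespan estimates for a semilinear heat equation with zero-mass
sign-changing initial data, arXiv:2609.17318 (2026).

\bibitem{Weissler}
F.~B.~Weissler,
Existence and non-existence of global solutions for a semilinear heat equation,
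\emph{Israel J. Math.} 38 (1981), 29--40.

\end{thebibliography}

\end{document}
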